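# A short proof of the five distance theorem for Kronecker sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haynes and Marklof proved that the first $N$ points of a Kronecker sequence on a flat $d$-dimensional torus determine at most five nearest neighbor distances if $d=2$, and at most $\sigma_d+1$ if $d\ge3$, where $\sigma_d$ is the kissing number. We give a short, self-contained proof of this theorem. The delicate step is to exclude a sixth distance in the plane, and we reduce it to two applications of a one-line consequence of the triangle inequality. This step does not depend on the norm, so it also leads to a short proof of the five distance theorem of Mironov and Musin for arbitrary normed planes.

## 1. Introduction

Mark the points $\alpha,2\alpha,\ldots,N\alpha$ on the circle $\mathbb R/\mathbb Z$. By the three distance theorem [9, 10], the arcs between consecutive marks have no more than three different lengths. On a torus of higher dimension there is no notion of consecutive points. Each point still has a nearest neighbor, however, and one can ask how many different nearest neighbor distances occur.

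Fix a lattice $\mathcal L\subset\mathbb R^d$ of full rank, a vector $\vec\alpha\in\mathbb R^d$ and $N\in\mathbb N$, and write $|\cdot|$ for the Euclidean norm. As in [4], the distance from $n\vec\alpha+\mathcal L$ to its nearest neighbor is

$$
\delta_{n,N}=\min\big\{|(m-n)\vec\alpha+\vec\ell\,|>0 \;:\; 1\le m\le N,\ \vec\ell\in\mathcal L\big\}. \tag{1.1}
$$

Let $g_N(\vec\alpha,\mathcal L)$ be the number of different values among $\delta_{1,N},\ldots,\delta_{N,N}$. The bound $3^d+1$ for this number is due to Biringer and Schmidt [1]. Our aim is a simple proof of the following improvement, which is the main theorem of Haynes and Marklof [4, Theorem 1].

**Theorem 1.** *For all $\mathcal L$, $\vec\alpha$ and $N$ as above,*

$$
g_N(\vec\alpha,\mathcal L)\le
\begin{cases}5&\text{if } d=2,\\ \sigma_d+1&\text{if } d\ge3.\end{cases}
$$

Here $\sigma_d$ is the *kissing number*, the largest number of unit balls in $\mathbb R^d$ with disjoint interiors that can all touch one further unit ball. The constant five is attained, for example by $\mathcal L=\mathbb Z^2$, $\vec\alpha=(0.38,0.132)$ and $N=9$; see [4].

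The bound $\sigma_d+1$ comes from a short argument with angles, which gives six in the plane. There are several known ways to get from six to five.

Haynes and Marklof work with lattices in $\mathbb R^3$. They show that a certain vector cannot lie in the positive cone of two others, by following a moving circular sector in a diagram [4, Proposition 17]. Mironov and Musin [5] prove the same exclusion for strictly convex norms, using Brass angular measures and a monotonicity lemma for chords.

Shutov [8] observed that the bound also follows by combining Chevallier's description of the distances through best approximations [2, 3] with Romanov's inequality $q_{n+4}\ge q_{n+1}+q_n$ for best approximation denominators [6]. The difficulty then lies in Romanov's theorem.

Shulga [7] proved the bound $2^d+1$ in every dimension. He reduces best approximation vectors modulo two, shows with the help of an inner product identity that their classes are distinct, non-zero and sum-free, and applies the bound for sum-free subsets of $\mathbb F_2^{d+1}$. His result is stronger than Theorem 1 in some low dimensions, notably $d=3$, and we do not recover it. For large $d$ it is weaker, so the argument with angles is still needed.

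The proof below adds only the triangle inequality to the argument with angles. With one more paragraph it also gives the upper bound of Mironov and Musin [5, Theorem 1], without angular measures or approximation by strictly convex norms.

**Theorem 2.** *If $d=2$, the bound $g_N(\vec\alpha,\mathcal L)\le5$ remains true when $|\cdot|$ in (1.1) is an arbitrary norm.*

The strategy is to represent all distances but the largest by vectors $\vec v_1,\ldots,\vec v_K$, and to show that the shortest of these lies in no positive cone spanned by two of the others. This plan, the inequalities in Proposition 1 and the angle estimate come from [4, Sections 5 and 6]. The elementary reduction in Section 2 goes back to Chevallier [2, 3]; see also [7, 8]. The new contribution is the proof of the cone statement in Section 3. It uses one inequality for parallelograms twice, the second time after a change of basis. Theorem 1 is deduced in Section 4, and Theorem 2 in Section 5. No result from the literature is used in the proofs.

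## 2. Reformulation in terms of best approximations

In this section and the next, $|\cdot|$ may be any norm on $\mathbb R^d$. For integers $q\ge0$ put

$$
F(q)=\min\big\{|k\vec\alpha+\vec\ell\,|>0 \;:\; k\in\mathbb Z,\ |k|\le q,\ \vec\ell\in\mathcal L\big\}.
$$

The minimum exists because only finitely many translates of $\mathcal L$ are involved, and $F$ is non-increasing. Since $(k,\vec\ell)$ and $(-k,-\vec\ell)$ give the same length,

$$
\delta_{n,N}=F(\max\{n-1,N-n\}).
$$

The argument of $F$ here runs through the integers from $\lfloor N/2\rfloor$ to $N-1$. Hence $g_N(\vec\alpha,\mathcal L)=K+1$, where

$$
N/2<q_1<\cdots<q_K<N
$$

are the integers $q\in(N/2,N)$ with $F(q)<F(q-1)$.

The minimum $F(q_i)$ is attained with $k=\pm q_i$, so we can choose $\vec v_i\in q_i\vec\alpha+\mathcal L$ with $|\vec v_i|=F(q_i)$. By construction:

- **(V1)** $|\vec v_1|>\cdots>|\vec v_K|>0$.
- **(V2)** If $|k|<q_i$, then every non-zero vector in $k\vec\alpha+\mathcal L$ is longer than $\vec v_i$.

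**Proposition 1.** *We have*

$$
|\vec v_i-\vec v_j|>|\vec v_1|\qquad\text{for } i\ne j, \tag{2.1}
$$

$$
|\vec v_i+\vec v_j-\vec v_K|>|\vec v_j|\qquad\text{for } i,j<K. \tag{2.2}
$$

*Proof.* Both are instances of (V2). The vector in (2.1) is non-zero by (V1), and $|q_i-q_j|<N/2<q_1$. The vector in (2.2) is non-zero because $|\vec v_K-\vec v_i|>|\vec v_j|$ by (2.1), and $0<q_i+q_j-q_K<q_j$. ∎

## 3. Geometric lemmas

We need the following inequality for a point $\vec w$ in the parallelogram spanned by two vectors $\vec x$ and $\vec y$.

**Proposition 2.** *If $\vec w=s\vec x+t\vec y$ with $s,t\in[0,1]$, then*

$$
|\vec w-\vec x|+|\vec w-\vec y|\le|\vec x|+|\vec y|.
$$

*Proof.* Add $|\vec w-\vec x|\le(1-s)|\vec x|+t|\vec y|$ and $|\vec w-\vec y|\le s|\vec x|+(1-t)|\vec y|$. ∎

This is a form of the classical fact that the diagonals of a convex quadrilateral are together at least as long as two opposite sides. The same fact underlies the chord lemma in [5]. Here we apply it directly to the vectors $\vec v_i$.

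**Proposition 3.** *If $i,j<K$, then $\vec v_K$ is not of the form $s\vec v_i+t\vec v_j$ with $s,t\ge0$.*

*Proof.* Suppose that it is. By symmetry we may assume $s\ge t$. If $s\le1$, Proposition 2 gives

$$
|\vec v_K-\vec v_i|+|\vec v_K-\vec v_j|\le|\vec v_i|+|\vec v_j|,
$$

contrary to (2.1). If $s>1$, then

$$
\vec v_K-\vec v_i=\Big(1-\frac1s\Big)\vec v_K+\frac ts\,\vec v_j,
$$

and both coefficients lie in $[0,1]$. Now Proposition 2 gives

$$
|\vec v_i|+|\vec v_K-\vec v_i-\vec v_j|\le|\vec v_K|+|\vec v_j|,
$$

contrary to (V1) and (2.2). ∎

## 4. Upper bounds for the Euclidean norm

*Proof of Theorem 1.* Let $i<j$. By (2.1) we have $|\vec v_i-\vec v_j|^2>|\vec v_i|^2$, and so

$$
2\,\vec v_i\cdot\vec v_j<|\vec v_j|^2<|\vec v_i|\,|\vec v_j|.
$$

Thus any two of the vectors make an angle greater than $\pi/3$. The unit balls centered at the points $2\vec v_i/|\vec v_i|$ are therefore disjoint, and they all touch the unit ball centered at the origin. Hence $K\le\sigma_d$.

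Now let $d=2$, and suppose that $K\ge5$. The rays through $\vec v_1,\ldots,\vec v_4$ cut the plane into four sectors. Each has angle greater than $\pi/3$, so each has angle less than $2\pi-3\cdot\pi/3=\pi$. Every closed sector is therefore the positive cone of the two vectors that bound it. One of the sectors contains $\vec v_K$, contrary to Proposition 3. Hence $K\le4$.

Since $g_N(\vec\alpha,\mathcal L)=K+1$, the theorem follows. ∎

## 5. Upper bound for arbitrary norms in dimension $d=2$

In this section $|\cdot|$ is any norm on $\mathbb R^2$. By (2.1), no two of the $\vec v_i$ lie on the same ray from the origin. The planar argument above used the Euclidean norm only to show that the four sectors have angle less than $\pi$. The next proposition replaces that step.

**Proposition 4.** *A closed half-plane bounded by a line through the origin contains at most three of the vectors $\vec v_i$.*

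*Proof.* Suppose that four of them, $\vec w_1,\vec w_2,\vec w_3,\vec w_4$ in angular order, lie in the half-plane $\{h\ge0\}$, where $h$ is a non-zero linear form. The middle two lie in its interior. After reversing the order if necessary, we have $0<h(\vec w_2)\le h(\vec w_3)$.

The angle from $\vec w_1$ to $\vec w_3$ is less than $\pi$, so $\vec w_2=s\vec w_1+t\vec w_3$ with $s,t>0$. Applying $h$ shows that $t\le1$. If $s\le1$, then Proposition 2 gives $|\vec w_2-\vec w_1|+|\vec w_2-\vec w_3|\le|\vec w_1|+|\vec w_3|$, contrary to (2.1). If $s>1$, then

$$
|\vec w_2-\vec w_1|=\Big|\Big(1-\frac1s\Big)\vec w_2+\frac ts\,\vec w_3\Big|\le\Big(1-\frac1s+\frac ts\Big)|\vec v_1|\le|\vec v_1|,
$$

which again contradicts (2.1). ∎

*Proof of Theorem 2.* Suppose that $K\ge5$. By Proposition 4, each of the four sectors cut out by the rays through $\vec v_1,\ldots,\vec v_4$ has angle less than $\pi$. One of them contains $\vec v_K$, contrary to Proposition 3. Hence $g_N(\vec\alpha,\mathcal L)=K+1\le5$. ∎

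## References

[1] I. Biringer and B. Schmidt, *The three gap theorem and Riemannian geometry*, Geom. Dedicata 136 (2008), 175–190.

[2] N. Chevallier, *Distances dans la suite des multiples d'un point du tore à deux dimensions*, Acta Arith. 74 (1996), 47–59.

[3] N. Chevallier, *Meilleures approximations d'un élément du tore $\mathbb T^2$ et géométrie de la suite des multiples de cet élément*, Acta Arith. 78 (1996), 19–35.

[4] A. Haynes and J. Marklof, *A five distance theorem for Kronecker sequences*, Int. Math. Res. Not. 2022, no. 24, 19747–19789; arXiv:2009.08444.

[5] N. A. Mironov and O. R. Musin, *The five distance theorem for an arbitrary norm*, arXiv:2608.12405 (2026).

[6] M. V. Romanov, *Simultaneous two-dimensional best Diophantine approximations in the Euclidean norm*, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. 2006, no. 2, 49–52.

[7] N. Shulga, *Nine-distance theorem and growth of best-approximation denominators*, arXiv:2608.01443 (2026).

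[8] A. Shutov, *Best Diophantine approximations and multidimensional three distance theorem*, Combinatorics and Number Theory 13 (2024), no. 4; arXiv:2410.04257.

[9] V. T. Sós, *On the distribution mod 1 of the sequence $n\alpha$*, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. 1 (1958), 127–134.

[10] S. Świerczkowski, *On successive settings of an arc on the circumference of a circle*, Fund. Math. 46 (1959), 187–189.
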